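\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\e}[1]{\mathrm{e}^{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of dimerization]
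{A short proof of dimerization in $O(n)$-invariant quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the dimerization theorem of Bj\"ornberg and Ryan.
For large $n$, the $O(n)$-invariant chain associated with the random loop
model of parameter $u\in[0,1)$ has two ground states of period two. They are
gapped, have exponentially decaying correlations, and are the limits of the
finite-volume Gibbs and seeded states. We replace the continuous-time loop
model by a random tiling of a discrete space-time. Neighbouring singlet
projections are almost orthogonal, so an operator norm bound shows that
contours have exponentially small weight. Convergence and the gap then follow
from one Peierls estimate and one exchange between two independent tilings.
\end{abstract}

\maketitle

\section{Introduction}

Up to an additive constant, a homogeneous spin chain with $O(n)$-invariant
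nearest-neighbour interaction is described on a finite interval
$\Lambda\subset\ZZ$ by
\begin{equation}\label{eq:ham}
H_\Lambda=-\sum_{\{x,x+1\}\subseteq\Lambda}
\big[uT_{x,x+1}+vQ_{x,x+1}\big]
\qquad\text{on }(\CC^n)^{\otimes\Lambda},
\end{equation}
where
\[
T\ket{a,b}=\ket{b,a},\qquad Q=\ket\phi\bra\phi,\qquad
\phi=\frac1{\sqrt n}\sum_{a=1}^n\ket{a,a}.
\]
The chain \emph{dimerizes} if it has two ground states, exchanged by the unit
shift, in which strong and weak bonds alternate. This paper gives a new proof
of the theorem of Bj\"ornberg and Ryan \cite[Theorem~1.1]{BR} on dimerization
at large $n$.

The earliest rigorous results concern $u=0$. Aizenman and Nachtergaele
\cite{AN} showed that the chain then either dimerizes or has slowly decaying
correlations. Dimerization was proved by Nachtergaele and Ueltschi \cite{NU}
for $n\ge17$, and by Aizenman, Duminil-Copin and Warzel \cite{ADW} for all
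$n\geq3$. For $|u|/v$ small and $n$ large, Bj\"ornberg, M\"uhlbacher,
Nachtergaele and Ueltschi \cite{BMNU} obtained a non-zero order parameter and a
gap from a cluster expansion. Bj\"ornberg and Ryan, working with $u\ge0$, also
proved that the finite-volume states converge. They adapted the repair map of
Duminil-Copin, Peled, Samotij and Spinka \cite{DPSS} to random loops in
continuous time.

Much of the work in \cite{BR} goes into bounding the entropy of that map.
Dense and sparse configurations need separate treatments, based on stochastic
domination, large deviations and Mecke's formula, and the argument has to be
rerun for each application. We avoid this by summing over the continuous
variables at the outset. What remains is a finite model in which repair is
injective once the contour is given. No cluster expansion is needed.

\subsection{Main theorem}

For $\Lambda$ of even length let $\Psi=\phi\otimes\dots\otimes\phi$. The
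\emph{Gibbs} and \emph{seeded} states are
\[
\av{A}_{\Lambda,\beta}=\frac{\Tr(A\e{-\beta H_\Lambda})}{\Tr\e{-\beta H_\Lambda}},
\qquad
\av{A}^\Psi_{\Lambda,\beta}=
\frac{\bra\Psi\e{-\beta H_\Lambda/2}A\e{-\beta H_\Lambda/2}\ket\Psi}
{\bra\Psi\e{-\beta H_\Lambda}\ket\Psi}.
\]
Put $\Lambda_L=\{-L+1,\dots,L\}$ and let $\Lambda(A)$ be the support of a local
operator $A$. The operator $B(t)=\e{-tH_\Lambda}B\e{tH_\Lambda}$ converges in
norm as $\Lambda\uparrow\ZZ$ \cite{Araki}, which defines it in infinite volume.
Truncated correlations are time-ordered: $\av{A;B(t)}$ means
$\av{AB(t)}-\av A\av B$ if $t\ge0$, and $\av{B(t)A}-\av A\av B$ if $t<0$.

The loop model of \cite{BR}, with parameter $u\in[0,1)$, represents the
interaction
\begin{equation}\label{eq:BR}
uT+(1-u)\sum_{a,b=1}^n\ket{b,b}\bra{a,a},
\qquad\text{that is,}\qquad v=(1-u)n;
\end{equation}
see Remark~\ref{rem:norm} about this normalization.

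\begin{theorem}[Dimerization]\label{thm:main}
There are absolute constants $\eps,\gamma>0$ such that the following holds
whenever $n\geq1/\eps$, $v>0$ and $0\le u\le\eps v$. In particular, it holds
for \eqref{eq:BR} with any $u\in[0,1)$ and $n\geq n_0(u):=1/(\eps(1-u))$.
\begin{enumerate}[1.,leftmargin=*]
\item There are two distinct $2\ZZ$-invariant infinite-volume ground states
$\av\cdot_1$ and $\av\cdot_2$, exchanged by the unit shift, such that along
$L\in2\ZZ+\alpha$,
\[
\av\cdot_\alpha
=\lim_{L\to\infty}\lim_{\beta\to\infty}\av\cdot_{\Lambda_L,\beta}
=\lim_{L\to\infty}\lim_{\beta\to\infty}\av\cdot^\Psi_{\Lambda_L,\beta}.
\]
For the seeded states the limits may be interchanged, or taken jointly in any
manner. For the Gibbs states they may be taken jointly provided
$L\e{-\gamma v\beta}\to0$.
\item There are $C,C'>0$ such that for $\alpha\in\{1,2\}$, all local $A,B$ and
all $t\in\RR$,
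\[
|\av{A;B(t)}_\alpha|\le C'\|A\|\|B\|\,|\Lambda(A)||\Lambda(B)|\,
\e{-C(d(\Lambda(A),\Lambda(B))+|t|)}.
\]
\item For every $L\geq1$ the lowest eigenvalue $e_0(L)$ of $H_{\Lambda_L}$ is
simple, and the next one satisfies $e_1(L)-e_0(L)\geq\gamma v$.
\end{enumerate}
\end{theorem}

\begin{remark}[Normalization]\label{rem:norm}
The Hamiltonian printed in \cite{BR} has $v=1-u$, without the factor $n$. The
proof there, from \cite[Lemma~2.4]{BR} onwards, uses links of intensities $u$
and $1-u$ and a weight $n$ per loop. By \cite[Theorem~3.2]{Ueltschi} this is
the chain \eqref{eq:BR}. For example, on a single bond with $u=0$ the loop
partition function is
$\e{-\beta}(\e{\beta n}+n^2-1)=\e{-\beta}\Tr\e{\beta nQ}$. The XXZ anisotropy
$2u-1$ quoted in \cite{BR} for $n=2$ also corresponds to \eqref{eq:BR}. We
therefore read \cite[Theorem~1.1]{BR} as a statement about \eqref{eq:BR}.

If $v=1-u$ is taken literally, Theorem~\ref{thm:main} covers only
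$u\le\eps/(1+\eps)$, and we do not prove dimerization for larger $u$. Nor does
the argument of \cite{BR} reach that case: its repair estimate
\cite[Lemma~3.4]{BR} gains $n^{-1/4}$ per link and would lose a factor of
order $n$.
\end{remark}

\begin{remark}
Two conventions left implicit in \cite{BR} cannot be dropped. First, the joint
limit of Gibbs states needs some bound on $L$ in terms of $\beta$, because at
fixed $\beta$ the limit $L\to\infty$ is translation invariant \cite{Araki}.
Second, without time ordering $\av{A;A^*(t)}_\alpha$ would grow as
$t\to-\infty$.
\end{remark}

\subsection{Background}

Several ingredients of the proof are classical. Cutting imaginary time into
long slices, and sorting each slice by the bonds that act in it, is standard
for quantum perturbations of classical systems \cite{KT,BKU,DFF,Yarotsky}. Here
we have no classical reference Hamiltonian. Smallness comes instead from the
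Temperley--Lieb relation between neighbouring projections, through
Lemma~\ref{lem:product}.

Erasing a contour while shifting the wrong phase by one step goes back to
Dobrushin \cite{Dobrushin}, and versions of it appear in
\cite{NU,DPSS,BMNU,BR}. The exchange between two independent samples is van
den Berg's disagreement argument \cite{vdB}. From \cite{BR} we take the plan of
comparing two domains through independent samples, and of reading off the gap
from the rate of convergence in $\beta$. That spatial decay follows from the
gap was noted for this model in \cite{BMNU}.

The proof quotes two general results, each stated where it is used:
Janiszewski's theorem from plane topology and, for part~2 only, the exponential
clustering theorem. We do not reprove the results of \cite{BR} about the loop
measures themselves.

\subsection{Organization of the paper}

Section~\ref{sec:framework} introduces the tilings, states
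Theorems~\ref{thm:bad} and~\ref{thm:compare} about them, and deduces
Theorem~\ref{thm:main}. Those two theorems are proved in
Section~\ref{sec:proofs}.

\section{Probabilistic framework}\label{sec:framework}

By rescaling $\beta$ and $t$ we may assume $v=1$. Thus $1/n\le\eps$ and
$0\le u\le\eps$, where $\eps\le1$ will be fixed shortly. Write $g=Q+uT$.

\subsection{Tiling model}

A direct computation gives $Q_{0,1}Q_{1,2}Q_{0,1}=n^{-2}Q_{0,1}$. Hence
\begin{equation}\label{eq:TL}
\|Q_{0,1}Q_{1,2}\|=1/n\le\eps,\qquad
\|g_{0,1}g_{1,2}\|\le 1/n+2u+u^2\le4\eps.
\end{equation}
These small factors accumulate in a long product, whatever its order.

\begin{lemma}\label{lem:product}
Let $h=Q$ or $h=g/2$, and let $X$ be a finite product of operators $h_{x,x+1}$.
If there are $s$ sites $x$ for which both $h_{x-1,x}$ and $h_{x,x+1}$ occur in
$X$, then $\|X\|\le\eps^{s/2}$.
\end{lemma}

\begin{proof}
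Choose at least $s/2$ of these sites, all of the same parity, and let $x$ be
one of them. Among the factors acting on $x$, two consecutive ones differ. So
$X$ contains a string $h_{x-1,x}Yh_{x,x+1}$, or its mirror image, in which no
factor of $Y$ acts on $x$. Each factor acts on an interval, so $Y$ is a product
of two commuting parts $Y_<$ and $Y_>$, acting to the left and to the right of
$x$. Therefore
\[
h_{x-1,x}\,Y\,h_{x,x+1}=Y_>\,(h_{x-1,x}h_{x,x+1})\,Y_<.
\]
Regard the bracket as a single factor. It has norm at most $\eps$, and it acts
on an interval containing no other chosen site. We can therefore repeat the
step at each chosen site in turn. All remaining factors have norm at most $1$.
\end{proof}

Let $\tau>0$ and expand
$\e{-\tau H_\Lambda}=\sum_k\frac{\tau^k}{k!}(\sum_xg_{x,x+1})^k$ into products.
For an interval of $\ell$ sites, let $V_\ell$ be the sum of the terms in which
every bond occurs, with $V_1=1$. Operators on disjoint intervals commute, so
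sorting the terms by the set of bonds that occur gives
\begin{equation}\label{eq:row}
\e{-\tau H_\Lambda}=\sum_{j\ge1}\ \sum_{\ell_1+\dots+\ell_j=|\Lambda|}
V_{\ell_1}\otimes\dots\otimes V_{\ell_j}.
\end{equation}
Since $Q$ and $T$ commute,
$V_2=\e{\tau g}-1=(\e\tau-1)Q+\e{\tau Q}(\e{\tau uT}-1)$. Put
\[
\rho=(\e\tau-1)^{-1/2},\qquad W_2=\rho^2V_2-Q,\qquad
W_\ell=\rho^\ell V_\ell\quad(\ell\ne2).
\]
If $\rho\le1$, then
\[
\|W_1\|=\rho,\qquad \|W_2\|\le\e\tau(\e{\tau\eps}-1),\qquad
\|W_\ell\|\le\e{2\tau\ell}\eps^{(\ell-2)/2}\le(\e{2\tau}\eps^{1/6})^\ell
\quad(\ell\ge3),
\]
the last by Lemma~\ref{lem:product}. We now fix the constants. Let
$\kappa=2^{-80}$, and let $\tau_0$ be the value of $\tau$ at which
$\rho=\kappa$. Then take $\eps\le\kappa^2$ so small that
\begin{equation}\label{eq:small}
\|W_\ell\|\le\kappa^\ell\qquad\text{for all $\ell\ge1$ and all }
\tau\in[\tau_0,2\tau_0].
\end{equation}
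From now on $\tau$ lies in this range.

\subsubsection*{Tiles}
Let $M$ be an integer with $2^M\ge n$. Divide the cylinder
$\RR\times(\RR/M\ZZ)$ into closed unit \emph{cells}, with the column $[x,x+1]$
representing the site $x$. Distances are taken in the maximum metric, and two
sets \emph{touch} if they intersect. An \emph{edge} is the top or the bottom of
a cell.

A \emph{tile} is a rectangle of $\ell\geq1$ consecutive cells in a row, together
with an operator. It is either a \emph{defect}, carrying $W_\ell$, or a
\emph{dimer}, which has $\ell=2$ and carries $Q$. A \emph{brick} is a rectangle
$[x,x+2]\times[k,k+1]$ with $x,k$ integers. Its \emph{sides} are its top and
bottom. The \emph{parity} of a brick or dimer is \emph{primal} if $x$ is even
and \emph{dual} if $x$ is odd. A primal (dual) \emph{domain} is a union of
primal (dual) bricks.

\subsubsection*{Weights}
Let $\eta$ be a finite family of tiles, no two sharing a cell. An edge is
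\emph{exposed} if it belongs to exactly one of them. In all families that we
weigh, the exposed top edges split into pairs of neighbours, necessarily in a
unique way, and so do the exposed bottom edges. For a tiling of a domain, these
\emph{exposed pairs} are sides of its bricks. Summing over a spin in
$\{1,\dots,n\}$ on each edge of $\eta$, define
\[
w(\eta)=\sum_\sigma\ \prod_{\mathsf t\in\eta}
\bra{\sigma_{\mathrm{top}(\mathsf t)}}W_{\mathsf t}
\ket{\sigma_{\mathrm{bottom}(\mathsf t)}}
\prod_{\text{exposed pairs }\pi}\av{\sigma_\pi|\phi},
\]
where $W_{\mathsf t}$ is the operator carried by $\mathsf t$. This weight is
translation invariant, and it is non-negative because $u\ge0$.

Suppose that $\eta$ and $\eta'$ share no cell, and that each edge they share
lies in a side of one of their dimers which is an exposed pair of both
families. Then
\begin{equation}\label{eq:factor}
w(\eta\cup\eta')=w(\eta)\,w(\eta').
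\end{equation}
Indeed, as $Q=\ket\phi\bra\phi$, such a dimer supplies the other family with
its factor $\phi$, while in the dimer's own family the pair contributes
$\av{\phi|\phi}=1$.

A single dimer has weight $1$. By \eqref{eq:factor}, adding primal dimers to a
tiling of a primal domain does not change its weight. We therefore extend such
tilings to the whole cylinder by primal dimers, and omit distant dimers when
computing weights. For a bounded domain $D$, let $Z(D)\geq1$ be the total weight
of its tilings, and let $\PP_D(\om)=w(\om)/Z(D)$. If $D',D''\subseteq D$ are all
primal, and $D'$ and $D''$ share no edge, then filling the rest of $D$ with
primal dimers shows that
\begin{equation}\label{eq:super}
Z(D')\,Z(D'')\le Z(D).
\end{equation}

\subsubsection*{Observables}
For a local operator $A$, define $w_A$ like $w$, with the following change. Each
edge $[x,x+1]\times\{0\}$ with $x\in\Lambda(A)$ carries two spins, $\sigma_x^+$
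for the tile above and $\sigma_x^-$ for the tile below, and we insert the factor
$\bra{\sigma^+}A\ket{\sigma^-}$. If $A$ is a matrix unit in the product basis,
then
\begin{equation}\label{eq:unit}
0\le w_A(\om)\le w(\om).
\end{equation}
To see this, expand each tile into products of $T$'s and $Q$'s, with
non-negative coefficients. Each term of $w(\om)$ is then a constant times a sum
of products of Kronecker deltas. The deltas tie the spins into classes, and each
class contributes a factor $n$. Inserting $A$ prescribes all spins in the classes
that it meets, so these contribute at most $1$, and it leaves the other classes
unchanged.

Call an interval $\Lambda$ \emph{primal} if its first site is even and its last
site is odd. The \emph{band} $D_\Lambda$ is the union of its columns. For an
integer $1\le m\le M/2-2$, the \emph{box} $D_{\Lambda,m}$ is the part of the band
at heights in $[-m,m]$. Both are primal domains. Put
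$\av A_D=\sum_\om w_A(\om)/Z(D)$, summing over the tilings of $D$. By
\eqref{eq:row}, the tilings of one row add up to
$\rho^{|\Lambda|}\e{-\tau H_\Lambda}$, and the exposed pairs of a box produce
$\Psi$. Hence, for $\Lambda(A)\subseteq\Lambda$,
\begin{equation}\label{eq:rep}
\av A_{D_\Lambda}=\av A_{\Lambda,M\tau},\qquad
\av A_{D_{\Lambda,m}}=\av A^\Psi_{\Lambda,2m\tau}.
\end{equation}

\subsection{Main results for the tiling model}

Let each of $D,D'$ be a band or a box, over primal intervals
$\Lambda,\Lambda'$, and put $N=|\Lambda\cup\Lambda'|$. Let $(\om,\om')$ have law
$\PP=\PP_D\otimes\PP_{D'}$. A primal brick is \emph{good} if it is a dimer of
both $\om$ and $\om'$, and \emph{bad} otherwise. Let $\cC(b)$ be the connected
component of the brick $b$ in the union of the bad bricks, with
$\cC(b)=\varnothing$ if $b$ is good.

\begin{theorem}[Bad components are small]\label{thm:bad}
For every primal brick $b$ and every $R\ge1$,
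\[
\PP[\diam\cC(b)\ge R]\le\e{-R}+N\e{-M}.
\]
\end{theorem}

\begin{theorem}[Comparison of domains]\label{thm:compare}
For every local operator $A$ there is a constant $C_A$, depending only on $A$,
with the following property. If all primal bricks that belong to exactly one of
$D,D'$ are at distance at least $R$ from the origin, then
\[
|\av A_D-\av A_{D'}|\le C_A(\e{-R}+N\e{-M}).
\]
\end{theorem}

When $D$ and $D'$ are both boxes we can let $M\to\infty$, and the terms
$N\e{-M}$ disappear.

\subsection{Translation of tiling results to the quantum system}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma=1/(4\tau_0)$. Any $\beta\geq2\tau_0$ can be written as $2m\tau$ with
$m$ an integer and $\tau\in[\tau_0,2\tau_0]$, and then $m\geq\gamma\beta$. Below,
$\Lambda$ and $\Lambda'$ are primal intervals containing $\Lambda(A)$. By the
spectral theorem, the limit
$\av\cdot_\Lambda:=\lim_{\beta\to\infty}\av\cdot^\Psi_{\Lambda,\beta}$ exists and
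is a pure state.

We apply Theorem~\ref{thm:compare} and \eqref{eq:rep} three times. Comparing
$D_{\Lambda,m}$ with $D_{\Lambda,m'}$ and letting $m'\to\infty$ gives
\begin{equation}\label{eq:a}
|\av A^\Psi_{\Lambda,\beta}-\av A_\Lambda|\le C_A\e{-m}\le C_A\e{-\gamma\beta}.
\end{equation}
Comparing $D_{\Lambda,m}$ with $D_{\Lambda',m}$ gives
\begin{equation}\label{eq:b}
|\av A^\Psi_{\Lambda,\beta}-\av A^\Psi_{\Lambda',\beta}|\le C_A\e{-R}
\qquad\text{if }\{-R,\dots,R\}\subseteq\Lambda\cap\Lambda'.
\end{equation}
Finally, for $\beta$ so large that $2^m\geq n$, take $M=2m$ and compare
$D_\Lambda$ with $D_{\Lambda,m-2}$. Together with \eqref{eq:a} for $m-2$, this
gives
\begin{equation}\label{eq:c}
|\av A_{\Lambda,\beta}-\av A_\Lambda|\le C'_A|\Lambda|\,\e{-\gamma\beta}.
\end{equation}

\emph{Part 1.} By \eqref{eq:c}, $\av\cdot_\Lambda$ is the zero-temperature limit
of the Gibbs states, so it is a ground state. Letting $\beta\to\infty$ in
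\eqref{eq:b} shows that it converges, as $\Lambda\uparrow\ZZ$ through arbitrary
primal intervals, to an infinite-volume ground state $\av\cdot_1$. This state is
$2\ZZ$-invariant because even shifts preserve primal intervals. By \eqref{eq:b},
the seeded states also converge at each fixed $\beta\ge2\tau_0$. As \eqref{eq:a}
is uniform in $\Lambda$, their two limits may be interchanged or taken jointly.
The joint limit of the Gibbs states follows from \eqref{eq:c}.

For odd $L$ the interval $\Lambda_L$ is primal, and for even $L$ the interval
$\Lambda_L+1$ is primal. So all the stated limits hold, with $\av\cdot_2$ the unit
shift of $\av\cdot_1$.

To see that the two states differ, note that $w_{Q_{0,1}}\geq0$, and that
$w_{Q_{0,1}}(\om)=w(\om)$ if the brick $[0,2]\times[0,1]$ is a dimer of $\om$.
Theorem~\ref{thm:bad} for boxes, with $R=1$, therefore gives
$\av{Q_{0,1}}_1\geq1-\e{-1}>3/5$. By \eqref{eq:TL}, the operator
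$S=Q_{0,1}+Q_{1,2}$ satisfies $\|S\|^2\le\|S\|+2/n$, so $\|S\|\le1+2/n\le6/5$.
Hence $\av{Q_{0,1}}_2=\av{Q_{1,2}}_1<3/5$.

\emph{Part 3.} Fix $\Lambda$ of length $2L$. The Gibbs states converge to the
pure state $\av\cdot_\Lambda$, so $e_0(L)$ is simple. Let $A$ be the projection on
the eigenspace of $e_1(L)$. Then $\av A_\Lambda=0$, and \eqref{eq:c} gives
\[
n^{-2L}\e{-\beta(e_1(L)-e_0(L))}\le\av A_{\Lambda,\beta}
\le 2L\,C'_A\,\e{-\gamma\beta}.
\]
Letting $\beta\to\infty$, we get $e_1(L)-e_0(L)\geq\gamma$.

\emph{Part 2.} We use the exponential clustering theorem \cite{HK,NS}, in the
following special case of \cite[Theorem~4.1]{NS}. Consider a finite chain with
nearest-neighbour terms of norm at most $2$, a unique ground state $\av\cdot$,
and gap $\Delta$. There is an absolute constant $c>0$ such that, with
$\mu=\Delta/(c+\Delta)$,
\[
|\av{AB(t)}|\le\|A\|\|B\|
\Big(1+(\mu d)^{-1/2}+c\min\{|\Lambda(A)|,|\Lambda(B)|\}\Big)\e{-\mu d}
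\]
whenever $\av B=0$, $d=d(\Lambda(A),\Lambda(B))\ge1$ and $0\le t\Delta\le2\mu d$.

Apply this to $\av\cdot_\Lambda$ and $B-\av B_\Lambda$. By part~3,
$\Delta\geq\gamma$ and $\mu\geq\mu_0:=\gamma/(c+\gamma)$. For all $t\geq0$ the
spectral theorem gives $|\av{A;B(t)}_\Lambda|\le\|A\|\|B\|\e{-t\Delta}$, which
also covers the cases $d=0$ and $t\Delta>2\mu d$. Altogether,
\[
|\av{A;B(t)}_\Lambda|\le C'\|A\|\|B\|\,|\Lambda(A)||\Lambda(B)|
\min\{\e{-\mu_0d},\e{-\gamma t}\}\qquad(t\ge0),
\]
uniformly in $\Lambda$. For $t<0$ use $\av{A;B(t)}_\Lambda=\av{B;A(-t)}_\Lambda$.
Letting $\Lambda\uparrow\ZZ$ proves part~2 for $\alpha=1$, with
$C=\frac12\min\{\mu_0,\gamma\}$. The case $\alpha=2$ follows by translation.
\end{proof}

\section{Dimerization and convergence in the tiling model}\label{sec:proofs}

Add two \emph{ends} $\pm\infty$ to the cylinder, turning it into a sphere. A
closed set \emph{separates} two points if they lie in different components of its
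complement. We use the following case of Janiszewski's theorem \cite{Jan}.
\begin{itemize}
\item[(J)] If a finite union of disjoint closed subsets of the sphere separates
two points, then one of these subsets separates them.
\end{itemize}

\subsection{Contours and repair}

Let $\om$ be a tiling of a band or box $D$, extended by primal dimers. A tile is
\emph{calm} if it is a dimer and its translates one row up and one row down are
also dimers of $\om$. The remaining tiles are \emph{rough}; they all lie in the
columns of $D$. A \emph{contour} is a connected component of the union of the rough
tiles, which we also regard as a family of tiles. See Figure~\ref{fig}. We write
$|\Gamma|$ for the number of cells of $\Gamma$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.5]
\fill[gray!35] (2,1) rectangle (10,6);
\fill[white] (3,3) rectangle (9,4);
\foreach \y in {0,1,5,6}{
  \foreach \x in {0,2,4,6,8,10}{\draw (\x,\y) rectangle ++(2,1);}}
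\foreach \y in {2,3,4}{
  \foreach \x in {0,3,5,7,10}{\draw (\x,\y) rectangle ++(2,1);}
  \foreach \x in {2,9}{\draw[fill=black!65] (\x,\y) rectangle ++(1,1);}}
\end{tikzpicture}
\caption{A contour made of defects (dark) and rough dimers (grey). Calm dimers
are white. To repair the tiling, move the three enclosed dual dimers one step to
the left and fill the remaining space with primal dimers.}
\label{fig}
\end{figure}

We make two observations.
\begin{enumerate}[(a),leftmargin=*]
\item Calm tiles that touch have the same parity. This is clear within a row. If
they are in adjacent rows, replace one of them by its translate in the row of the
other. Consequently the parity is constant on each component of the complement of
the contours, and it is primal on a component containing an end.
\item If $\Gamma$ is a union of contours, every other tile touching $\Gamma$ is
calm. So the exposed edges of $\Gamma$ come in pairs, each of which is a side shared
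by a dimer of $\Gamma$ and a calm dimer. In particular $w(\Gamma)$ is defined.
\end{enumerate}

A union $\Gamma$ of contours is \emph{outer} if no other contour separates two
points of $\Gamma\cup\{\pm\infty\}$. Put $\theta=2\kappa^{1/5}=2^{-15}$.

\begin{proposition}[Repair]\label{prop:repair}
For every finite family $\Gamma$ of tiles,
\[
\PP_D[\Gamma\text{ is an outer union of contours}]\le\theta^{|\Gamma|}.
\]
\end{proposition}

The small factor comes from the following bound, which we prove afterwards.

\begin{lemma}[Weight of contours]\label{lem:weight}
Every union $\Gamma$ of contours satisfies $w(\Gamma)\le\theta^{|\Gamma|}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:repair}]
Let $\om$ belong to the event, and let $O$ be a component of the complement of
$\Gamma$. Mark the ends that lie in $O$, and the centres of the tiles of $O$ that
touch $\Gamma$. These tiles are calm, by (b). No contour in $\Gamma$ separates two
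marked points, since $O$ is connected. No other contour does either: $\Gamma$ is
outer, and each marked centre is joined to $\Gamma$ through the interior of its
tile. By (J) and (a), the marked tiles have a common parity, which is primal if $O$
contains an end. In each row, a maximal run of cells of $O$ can stop only at a marked
tile. So the cells of $O$ form a domain of that parity.

The cells outside $\Gamma$ thus form a primal domain $D_1$ and a bounded dual domain
$D_2$, both determined by $\Gamma$. These do not touch, since a common point would
lie on $\Gamma$ and in two calm tiles of opposite parity. Moreover
$D_2\subseteq D$. Indeed, a box misses at least four rows, so every tile outside $D$
touches a horizontal half-line of calm tiles, and such a half-line lies in $D_1$.

Let $D_2'$ be $D_2$ shifted one step to the left. It is a primal domain, and it lies
in $D$ because each of its bricks shares a cell with $D_2$. Each of its edges touches
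$D_2$, so it shares no edge with $D_1$. Let $D_1'$ be the union of the bricks common
to $D_1$ and $D$. By (b) and \eqref{eq:factor},
\[
w(\om)=w(\Gamma)\,w(\om|_{D_1'})\,w(\om|_{D_2}).
\]
By translation invariance and \eqref{eq:super}, the total weight of the event is
therefore at most
\[
w(\Gamma)Z(D_1')Z(D_2)=w(\Gamma)Z(D_1')Z(D_2')\le w(\Gamma)Z(D).
\]
Now apply Lemma~\ref{lem:weight}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Call an edge \emph{staggered} if it is shared by two dimers of opposite parity.
Suppose that $\Gamma$ has $z$ staggered edges and that its defects have $p$ cells in
total. Every dimer of $\Gamma$ is rough, so it has a staggered edge or shares an edge
with a defect of $\Gamma$. Hence there are at most $2z+2p$ dimers, and
$|\Gamma|\le5(p+z)$.

Let $F_k$ be the tensor product of the operators carried by the tiles of $\Gamma$ in
row $k$. It acts on the sites covered in that row. Then
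\[
w(\Gamma)=\Tr\big(J_{M-1}F_{M-1}\cdots J_0F_0\big),
\]
where $J_k$ is the tensor product of $\bra\phi$ for each exposed pair on top of row
$k$, of $\ket\phi$ for each exposed pair at the bottom of row $k+1$, and of the
identity on the sites covered in both rows.

Suppose that $z_k$ staggered edges lie between these two rows. By (b), a dimer side
containing one of them has no exposed edge. Since $Q^2=Q$, we may replace the identity
in $J_k$ by the product of the projections $Q$ on all such sides, those from row $k$
acting first, without changing the trace. After this replacement
$\|J_k\|\le\eps^{z_k/2}\le\kappa^{z_k}$ by Lemma~\ref{lem:product}. Also
$\prod_k\|F_k\|\le\kappa^p$ by \eqref{eq:small}. By cyclicity we may take the trace on
the space of the row with fewest cells, whose dimension is at most
$n^{|\Gamma|/M}\le2^{|\Gamma|}$. Thus
$w(\Gamma)\le2^{|\Gamma|}\kappa^{p+z}\le\theta^{|\Gamma|}$.
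\end{proof}

\subsection{Proof of Theorem~\ref{thm:bad}}

A \emph{cluster} is a connected component of the union of all contours of $\om$ and
$\om'$. Outer unions of clusters are defined as for contours. If a set $\cK$ of $k$
cells is an outer union of clusters, then the contours of $\om$ and of $\om'$ in $\cK$
form outer unions $\Gamma$ and $\Gamma'$ with $|\Gamma|+|\Gamma'|\geq k$. There are at
most $4^k$ choices for each, since a cell is either uncovered, the first cell of a
dimer, the first cell of a defect, or a later cell of a tile. By independence and
Proposition~\ref{prop:repair},
\begin{equation}\label{eq:cluster}
\PP[\cK\text{ is an outer union of clusters}]\le(16\theta)^k=2^{-11k}.
\end{equation}
At most $8^{2k}$ connected sets of $k$ cells contain a given cell, as one sees by
walking around a spanning tree. The bounds \eqref{eq:cluster} for these sets add up to
at most $32^{-k}$.

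Call a cluster \emph{winding} if it separates the two ends. The union of all winding
clusters is outer, because any other cluster is avoided by some path between the ends,
and this path meets every winding cluster. A winding cluster has a cell in every row.
It therefore has at least $M$ cells, and contains one of the $N$ cells of row $0$ over
$\Lambda\cup\Lambda'$. Put $y=N\sum_{k\geq M}32^{-k}$. Summing \eqref{eq:cluster} over
unions of $j\geq1$ disjoint such sets gives
\begin{equation}\label{eq:wind}
\PP[\text{some cluster is winding}]
\le\min\Big\{1,\sum_{j\geq1}\frac{y^j}{j!}\Big\}\le2y\le N\e{-M}.
\end{equation}

Suppose now that no cluster is winding. The \emph{hull} of a cluster consists of the
cluster and all points that it separates from the ends. Clusters are disjoint and
connected, so their hulls are disjoint or nested, and a cluster whose hull is maximal
is outer. By (J) and (a), a point outside all hulls lies only in primal dimers, in both
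tilings. So the hulls cover the bad bricks. If $b$ is bad, the connected set $\cC(b)$
therefore lies in the hull of a single outer cluster $\cK$.

Let $k=|\cK|$. The cluster fits within $k$ consecutive rows and $k$ consecutive
columns. So does its hull, since any point outside this rectangle is joined to an end
by a horizontal half-line avoiding it. Hence $k\geq\diam\cC(b)$, and $\cK$ contains one
of at most $4k^2$ cells determined by $b$ and $k$. It follows that
\[
\PP[\diam\cC(b)\geq R,\text{ no cluster is winding}]
\le\sum_{k\geq R}4k^2\,32^{-k}\le\sum_{k\geq R}8^{-k}\le\e{-R}.
\]
Together with \eqref{eq:wind}, this proves the theorem. \qed

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
By linearity we may assume that $A$ is a matrix unit. Choose an even $r\geq2$ such that
$[-r,r]$ contains the columns of $\Lambda(A)$, and let $U_0=[-r,r]\times[-1,1]$. By
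\eqref{eq:unit} both expectations lie in $[0,1]$, so we may assume $R\geq r+1$. We have
\begin{equation}\label{eq:diff}
\av A_D-\av A_{D'}=\frac1{Z(D)Z(D')}\sum_{\om,\om'}
\big[w_A(\om)w(\om')-w(\om)w_A(\om')\big].
\end{equation}

Let $U$ be the union of $U_0$ and the sets $\cC(b)$, over the $4(r+2)$ primal bricks
$b$ that touch $U_0$. Every primal brick that touches $U$ without belonging to it is
good. So no tile of $\om$ or $\om'$ crosses the boundary of $U$, and as in
\eqref{eq:factor},
\[
w(\om)=w(\om|_U)\,w(\om|_{U^c}),\qquad
w_A(\om)=w_A(\om|_U)\,w(\om|_{U^c}),
\]
and likewise for $\om'$.

Let $E$ be the event that all points of $U$ are at distance less than $R$ from the
origin. On $E$, exchange the tiles of $\om$ and $\om'$ inside $U$. The result is again a
pair of tilings of $D$ and $D'$, since these domains contain the same bricks of $U$. The
set of bad bricks is unchanged, hence so is $U$, and the exchange is an involution of
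$E$. By the factorization above it reverses the sign of the summand in \eqref{eq:diff}.
The sum over $E$ therefore vanishes, and \eqref{eq:unit} gives
\[
|\av A_D-\av A_{D'}|\le\PP[E^c].
\]
On $E^c$, one of the sets $\cC(b)$ making up $U$ has diameter at least $R-r$. By
Theorem~\ref{thm:bad},
\[
\PP[E^c]\le4(r+2)\big(\e{r-R}+N\e{-M}\big).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADW} M. Aizenman, H. Duminil-Copin and S. Warzel,
\emph{Dimerization and N\'eel order in different quantum spin chains through a shared
loop representation}, Ann. Henri Poincar\'e \textbf{21} (2020), 2737--2774.

\bibitem{AN} M. Aizenman and B. Nachtergaele,
\emph{Geometric aspects of quantum spin states},
Comm. Math. Phys. \textbf{164} (1994), 17--63.

\bibitem{Araki} H. Araki,
\emph{Gibbs states of a one dimensional quantum lattice},
Comm. Math. Phys. \textbf{14} (1969), 120--157.

\bibitem{vdB} J. van den Berg,
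\emph{A uniqueness condition for Gibbs measures, with application to the 2-dimensional
Ising antiferromagnet}, Comm. Math. Phys. \textbf{152} (1993), 161--166.

\bibitem{BMNU} J. E. Bj\"ornberg, P. M\"uhlbacher, B. Nachtergaele and D. Ueltschi,
\emph{Dimerization in quantum spin chains with $O(n)$ symmetry},
Comm. Math. Phys. \textbf{387} (2021), 1151--1189.

\bibitem{BR} J. E. Bj\"ornberg and K. Ryan,
\emph{Dimerization in $O(n)$-invariant quantum spin chains}, arXiv:2506.06103.

\bibitem{BKU} C. Borgs, R. Koteck\'y and D. Ueltschi,
\emph{Low temperature phase diagrams for quantum perturbations of classical spin
systems}, Comm. Math. Phys. \textbf{181} (1996), 409--446.

\bibitem{DFF} N. Datta, R. Fern\'andez and J. Fr\"ohlich,
\emph{Low-temperature phase diagrams of quantum lattice systems.~I},
J. Stat. Phys. \textbf{84} (1996), 455--534.

\bibitem{Dobrushin} R. L. Dobrushin,
\emph{The problem of uniqueness of a Gibbsian random field and the problem of phase
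transitions}, Funct. Anal. Appl. \textbf{2} (1968), 302--312.

\bibitem{DPSS} H. Duminil-Copin, R. Peled, W. Samotij and Y. Spinka,
\emph{Exponential decay of loop lengths in the loop $O(n)$ model with large $n$},
Comm. Math. Phys. \textbf{349} (2017), 777--817.

\bibitem{HK} M. B. Hastings and T. Koma,
\emph{Spectral gap and exponential decay of correlations},
Comm. Math. Phys. \textbf{265} (2006), 781--804.

\bibitem{Jan} Z. Janiszewski,
\emph{Sur les coupures du plan faites par les continus} (in Polish),
Prace Mat.-Fiz. \textbf{26} (1913), 11--63.

\bibitem{KT} T. Kennedy and H. Tasaki,
\emph{Hidden symmetry breaking and the Haldane phase in $S=1$ quantum spin chains},
Comm. Math. Phys. \textbf{147} (1992), 431--484.

\bibitem{NS} B. Nachtergaele and R. Sims,
\emph{Locality estimates for quantum spin systems}, in: New Trends in Mathematical
Physics, Springer, 2009, 591--614. Theorem numbers refer to arXiv:0712.3318.

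\bibitem{NU} B. Nachtergaele and D. Ueltschi,
\emph{A direct proof of dimerization in a family of $SU(n)$-invariant quantum spin
chains}, Lett. Math. Phys. \textbf{107} (2017), 1629--1647.

\bibitem{Ueltschi} D. Ueltschi,
\emph{Random loop representations for quantum spin systems},
J. Math. Phys. \textbf{54} (2013), 083301.

\bibitem{Yarotsky} D. A. Yarotsky,
\emph{Ground states in relatively bounded quantum perturbations of classical lattice
systems}, Comm. Math. Phys. \textbf{261} (2006), 799--819.

\end{thebibliography}

\end{document}
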